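\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\gam}{\gamma}
\newcommand{\Gam}{\Gamma}
\newcommand{\Lam}{\Lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\diam}{diam}

\title{Residually finite hyperbolic groups\\ that cannot preserve a volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We exhibit residually finite hyperbolic groups with no faithful volume-preserving action on a closed manifold of any dimension. In fact, no faithful $C^1$ action of these groups preserves a probability measure. The groups are amalgams of superrigid rank one lattices, and the obstruction is that a measure-preserving action of such a lattice with infinite image remembers translation lengths.
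\end{abstract}

%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%

This note concerns a nonlinear analogue of the linearity problem for hyperbolic groups. Throughout, manifolds are smooth, closed and connected, and actions on them are by $C^1$ diffeomorphisms. An action is \emph{measure-preserving} if it leaves some Borel probability measure invariant.

A finitely generated linear group in characteristic zero always has a faithful volume-preserving action: it embeds in $\SL_n(\R)$ for some odd $n$, and so acts on a compact quotient of $\SL_n(\R)$. At the other extreme, Gromov conjectured that a random group has no smooth actions at all (see \cite{FS}). As far as we know, it has remained open whether every residually finite hyperbolic group has a faithful volume-preserving action on some manifold. We show that the answer is no, even when the volume is replaced by an arbitrary measure.

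\begin{thm}\label{main}
There is a torsion-free, residually finite hyperbolic group $\Lam$ with no faithful measure-preserving action on any manifold. It can be chosen one-ended and large, with a finite $K(\pi,1)$, and so that each of its measure-preserving actions factors through a virtually free group.
\end{thm}

Let $G$ be $\Sp(m,1)$ with $m\ge2$, or $\mathrm F_4^{(-20)}$, and let $\Gam$ be a torsion-free cocompact lattice in $G$. Write $\ell(\gam)$ for the translation length of $\gam\in\Gam$ on the symmetric space of $G$, scaled as in \S\ref{sec:super}. Our group is
\[
\Lam=\Gam*_{\gam_1=\gam_2}\Gam,\qquad \ell(\gam_1)\ne\ell(\gam_2).
\]
The idea of gluing along elements of different lengths is due to Canary, Stover and Tsouvalas \cite{CST}. They observed that, by superrigidity and Galois conjugation, a linear representation of $\Gam$ with infinite image detects translation lengths, so that such a gluing produces a nonlinear group. We prove that measure-preserving actions detect translation lengths too.

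\begin{thm}\label{length}
Let $\mu$ be a Borel probability measure on a manifold $M$. To each $\mu$-preserving $C^1$ diffeomorphism $f$ one can attach a number $\ell_\mu(f)\in[0,\infty]$, invariant under conjugation by $\mu$-preserving $C^1$ diffeomorphisms, with the following property. If $\Gam$ acts on $M$ preserving $\mu$, and $\gam\in\Gam$ is nontrivial, then
\[
\ell_\mu(\gam)=\begin{cases}\ell(\gam)&\text{if the action has infinite image,}\\ \infty&\text{if the action has finite image.}\end{cases}
\]
\end{thm}

The length is recovered in one of two ways. If $\gam$ has a nonzero Lyapunov exponent, cocycle superrigidity shows that its least positive exponent is $\ell(\gam)$. Otherwise $\Gam$ preserves a measurable Riemannian metric, and the spaces of $L^2$ functions and vector fields split into finite dimensional unitary representations. If one of these has infinite image, then $\ell(\gam)$ can be read from the Galois conjugates of the eigenvalues of $\gam$.

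This leaves the possibility that all of these representations have finite image, so that the action is measurably profinite. It is the main difficulty for a residually finite group, which has faithful profinite actions on probability spaces. We exclude it by showing that Property (T) forces a small displacement to be nearly doubled when it is applied twice. This is incompatible with the existence of small subgroups.

The argument involves no bound on the dimension and no regularity of the measure. It also applies to all of the groups in \cite{CST}.

\begin{cor}\label{cor}
A measure-preserving action of $\Gam$ is either faithful or has finite image. None of the groups $\Lam_n$, $n\ge0$, of \cite{CST} has a faithful measure-preserving action.
\end{cor}

The first nonlinear hyperbolic groups were the quotients of $\Gam$ studied by M.~Kapovich \cite{Kap}. Tholozan and Tsouvalas showed that the cyclic amalgams above are nonlinear \cite{TT1}, and found residually finite groups among them \cite{TT2}. Thus the groups in Theorem~\ref{main} are known, and the new assertion is the one about their actions.

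The closest earlier result on actions is due to Fisher and Silberman \cite{FS}. They rule out smooth volume-preserving actions of groups that have a strong fixed point property and no finite quotients, using Zimmer's discrete spectrum theorem \cite{Zim}. Their method can now be combined with the recent construction of a hyperbolic group that is not residually finite \cite{OAI} to produce hyperbolic examples, but these have no finite quotients either. They point out that the obstacle to going further is to show that the compact group in Zimmer's theorem is a Lie group. Theorem~\ref{lie} below does this for each ergodic invariant measure. The recent preprint \cite{PT} studies smooth volume-preserving actions of Kazhdan groups, including the lattices $\Gam$. For such actions Theorem~\ref{lie} and the first assertion of Corollary~\ref{cor} may overlap with its results, and we claim no priority there.

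We describe the groups in \S\ref{sec:con} and extract what we need from superrigidity in \S\ref{sec:super}. Actions with an invariant measurable metric are studied in \S\ref{sec:metric}. The results stated above are proved in \S\ref{sec:proofs}.

%%%%%%%%%%%%%%%%%%%%
\section{The construction}\label{sec:con}
%%%%%%%%%%%%%%%%%%%%

By restriction of scalars, a cocompact arithmetic lattice in $G$ is virtually isomorphic to a subgroup of $\GL_N(\Z)$ for some $N$. In this section we take $\Gam$ to be a cocompact lattice which, viewed in $\GL_N(\Z)$, consists of matrices congruent to $I$ modulo $3$. Such a group is torsion-free. There are infinitely many conjugacy classes of primitive elements in $\Gam$, and only finitely many of bounded length. We may therefore choose primitive elements $\gam_1$ and $\gam_2$ with $\ell(\gam_1)\neq\ell(\gam_2)$. Let $\Gam_1$ and $\Gam_2$ be copies of $\Gam$, regard $\gam_i$ as an element of $\Gam_i$, and set
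\[
\Lam=\Gam_1*_{\gam_1=\gam_2}\Gam_2 .
\]
The following properties are known \cite{CST,TT2}. We include a proof of residual finiteness, by the standard method of compatible filtrations \cite{Bau}.

\begin{prop}\label{group}
The group $\Lam$ is hyperbolic, residually finite, torsion-free, one-ended and large, and it has a finite $K(\pi,1)$.
\end{prop}

\begin{proof}
The subgroup $\langle\gam_i\rangle$ is quasiconvex and malnormal in $\Gam_i$, so $\Lam$ is hyperbolic by the Bestvina--Feighn combination theorem \cite{BF}. The vertex groups are torsion-free and one-ended and have finite classifying spaces. These properties pass to an amalgam over an infinite cyclic group.

Write $\gam_i=I+3^{a_i}B_i$, where $a_i\ge1$ and $B_i\not\equiv0$ modulo $3$. Let $Q_i(j)$ be the reduction of $\Gam_i$ modulo $3^{a_i+j}$. By the binomial theorem, $\gam_i$ has order exactly $3^j$ in $Q_i(j)$. Hence there is a surjection
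\[
p_j:\Lam\to Q_1(j)*_{\Z/3^j\Z}Q_2(j).
\]
Its target is virtually free, and in particular residually finite.

If $g\in\Gam_i\smallsetminus\langle\gam_i\rangle$, then $g$ does not commute with $\gam_i$. For large $j$ it does not commute with $\gam_i$ in $Q_i(j)$ either, so it lies outside the amalgamated subgroup. A given reduced word therefore stays reduced under $p_j$ when $j$ is large. A given nontrivial power of $\gam_1$ also survives, so $\Lam$ is residually finite. The same observation shows that $\Z/3^j\Z$ has index at least three in both factors when $j$ is large. The target of $p_j$ then has a nonabelian free subgroup of finite index, so $\Lam$ is large.
\end{proof}

\noindent{\bf Remarks:} 1) Some condition on $\gam_1$ and $\gam_2$ is needed. If they are the same element of $\Gam$, then the amalgam is linear \cite{TT1}, and so has a faithful volume-preserving action.

2) We use the invariant measure in an essential way. We do not prove that $\Lam$ has no faithful smooth action at all, and our results do not settle Gromov's conjecture.

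%%%%%%%%%%%%%%%%%%%%
\section{Superrigidity}\label{sec:super}
%%%%%%%%%%%%%%%%%%%%

Here $\Gam$ is any torsion-free cocompact lattice in $G$, and $\gam$ is a nontrivial element of $\Gam$. Recall that $\Gam$ has Property (T). We use two superrigidity results. The first, due to Gromov and Schoen \cite{GS}, is that every representation of $\Gam$ over a finite extension of $\Q_p$ is bounded. The second is the following case of the cocycle superrigidity theorem of Fisher and Hitchman \cite[Thm.~1.4]{FH}, which extends work of Corlette \cite{Cor} and Corlette--Zimmer \cite{CZ}.

\begin{thm}\label{cocycle}
Let $\Gam$ act ergodically on a standard probability space $S$, preserving the measure. Let $A:\Gam\times S\to\GL_n(\R)$ be a Borel cocycle such that $A(g,\cdot)$ is bounded for each $g\in\Gam$. Then there are a continuous homomorphism $\pi:G\to\GL_n(\R)$, a cocycle $c$ with values in a compact subgroup centralizing $\pi(G)$, and a measurable map $\phi:S\to\GL_n(\R)$ such that
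\[
A(g,s)=\phi(gs)\,\pi(g)\,c(g,s)\,\phi(s)^{-1}
\]
for all $g\in\Gam$ and almost every $s$.
\end{thm}

The restricted roots of the Lie algebra $\mathfrak g$ of $G$ are $\pm\alpha$ and $\pm2\alpha$. Let $H$ be the element of the Cartan subspace with $\alpha(H)=1$, and scale the symmetric space so that $\ell(\exp H)=1$. We say that a set $E\subset\R$ has \emph{step} $t>0$ if $t\in E\subset t\Z$.

\begin{lem}\label{weights}
If $\pi$ is a nontrivial continuous representation of $G$ on $\R^n$, then the set of numbers $\log|z|$, for $z$ an eigenvalue of $\pi(\gam)$, has step $\ell(\gam)$.
\end{lem}

\begin{proof}
The element $\gam$ is conjugate in $G$ to $\exp(\ell(\gam)H)k$, where $k$ lies in a compact subgroup centralizing $H$. So it suffices to show that the spectrum of $d\pi(H)$ has step $1$.

As the coroot of $2\alpha$, the vector $H$ is the neutral element of an $\mathfrak{sl}_2$-triple. Thus $d\pi(H)$ is diagonalizable, and its eigenvalues are integers placed symmetrically about $0$. They are not all zero, since $\mathfrak g$ is simple. The subalgebra generated by $\mathfrak g_{\alpha}$ and $\mathfrak g_{-\alpha}$ is an ideal, so it is $\mathfrak g$. If $1$ were not an eigenvalue, the sum of the eigenspaces with positive eigenvalue would be invariant under $\mathfrak g_{\pm\alpha}$, and hence under $\mathfrak g$. But $H$ has positive trace on this subspace, which is impossible because $\mathfrak g=[\mathfrak g,\mathfrak g]$.
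\end{proof}

\begin{prop}\label{exponents}
Let $\Gam$ act on a manifold $M$ with an ergodic invariant probability measure $\nu$. Then one of the following holds.
\begin{enumerate}
\item At $\nu$-almost every point, the set of Lyapunov exponents of $\gam$ has step $\ell(\gam)$.
\item At $\nu$-almost every point the exponents of $\gam$ vanish, and $\Gam$ preserves a measurable Riemannian metric defined $\nu$-almost everywhere.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Theorem~\ref{cocycle} to the derivative cocycle, written in a Borel orthonormal framing for a smooth metric. The exponents at $x$ are the limits of $\frac1n\log s_i(D_x\gam^n)$, where the $s_i$ are the singular values. By Poincar\'e recurrence, for almost every $x$ the matrices $\phi(\gam^nx)^{\pm1}$ are bounded along a subsequence. Computing the limits along this subsequence, we see that the exponents are the numbers $\log|z|$, for $z$ an eigenvalue of $\pi(\gam)$. If $\pi$ is nontrivial, Lemma~\ref{weights} gives (1). If $\pi$ is trivial, then $\phi$ transports an inner product preserved by $c$ to an invariant measurable metric, and (2) holds.
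\end{proof}

For a set $Z\subset\C^\times$, put
\[
E(Z)=\{\log|\sigma(z)|\ :\ z\in Z,\ \sigma\in\Aut(\C)\},
\]
where $\Aut(\C)$ is the group of all field automorphisms. The next statement is a form of the Galois conjugation argument of \cite[\S8]{Kap} and \cite[\S3]{CST}.

\begin{prop}\label{galois}
Let $\rho:\Gam\to\GL_n(\C)$ be a representation, and let $Z$ be the set of eigenvalues of $\rho(\gam)$. If $\rho$ has finite image, then $E(Z)=\{0\}$. Otherwise $E(Z)$ has step $\ell(\gam)$.
\end{prop}

\begin{proof}
The first assertion is clear. For $\sigma\in\Aut(\C)$, let $\rho^\sigma$ be obtained by applying $\sigma$ to matrix entries. View $\rho^\sigma$ as a real representation, and apply Theorem~\ref{cocycle} with $S$ a point. The eigenvalues of $\rho^\sigma(\gam)$ have the same moduli as those of $\pi(\gam)$. By Lemma~\ref{weights}, the set $\log|\sigma(Z)|$ is $\{0\}$ if $\rho^\sigma$ is bounded, and has step $\ell(\gam)$ if not. It remains to show that $\rho$ has finite image when every $\rho^\sigma$ is bounded.

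Let $F$ be the finitely generated field generated by the matrix entries of $\rho(\Gam)$, and let $z$ be an eigenvalue of an element of $\rho(\Gam)$. Since $|\sigma(z)|=1$ for all $\sigma$, the number $z$ is algebraic. Each embedding of $\Q(z)$ in $\overline{\Q}_p$ extends to an embedding of $F(z)$ in a finite extension of $\Q_p$, so $z$ is an algebraic integer by the theorem of Gromov and Schoen. By Kronecker's theorem, $z$ is a root of unity. Its degree over the number field $F\cap\overline\Q$ is at most $n$, so its order is bounded. The elements of the bounded group $\rho(\Gam)$ are diagonalizable. Hence $\rho(\Gam)$ has finite exponent, and it is finite by Burnside's theorem.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Measurable metrics}\label{sec:metric}
%%%%%%%%%%%%%%%%%%%%

In this section only, $\Gam$ is an arbitrary countable group with Property (T). We use this property in the following form. If vectors $\xi_i$ in a unitary representation satisfy $\|\gam\xi_i-\xi_i\|\to0$ for every $\gam\in\Gam$, then the distance from $\xi_i$ to the space of invariant vectors tends to $0$.

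\begin{thm}\label{lie}
Suppose that $\Gam$ acts on a manifold $M$, preserving a probability measure $\mu$ and a measurable Riemannian metric defined $\mu$-almost everywhere.
\begin{enumerate}
\item The unitary representations of $\Gam$ on $L^2(M,\mu)$ and on the space of complex $L^2$ vector fields are Hilbert sums of finite dimensional representations.
\item If $\mu$ is ergodic, then there are a compact Lie group $K$, a homomorphism $\Gam\to K$ with dense image, and a measurable $\Gam$-equivariant map $K\to M$ that carries Haar measure to $\mu$.
\end{enumerate}
\end{thm}

For a smooth volume, the statement about functions in (1) is Zimmer's theorem \cite{Zim}, and Lemma~\ref{model} adapts his idea. The proof of (2) is a measurable counterpart of the classical argument that a compact group of diffeomorphisms has no small subgroups \cite{BM}.

Let $d=\dim M$, and embed $M$ smoothly in $\R^q$. A frame at $x\in M$ is a linear isomorphism $u:\R^d\to T_xM$, and $\Gam$ acts on the frame bundle $FM$ by $\gam u=D_x\gam\circ u$. Let $u^+:\R^q\to\R^d$ be orthogonal projection to $T_xM$ followed by $u^{-1}$, and define
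\[
\kappa_u(y)=u^+(y-x),\qquad y\in M.
\]
There is $\delta>0$ such that, for every $x$ and every frame $u$ at $x$, the restriction of $\kappa_u$ to $U_x=\{y\in M:|y-x|<\delta\}$ is a chart, and
\begin{equation}\label{compare}
|y-x|\le2\|u\|\,|\kappa_u(y)|\qquad\text{for }y\in U_x.
\end{equation}
This chart sends $x$ to $0$, with derivative $u^{-1}$. Consequently, for each $\gam$ and $u$,
\begin{equation}\label{tangent}
\kappa_{\gam u}\circ\gam\circ\kappa_u^{-1}\ \text{ fixes $0$, and its derivative at $0$ is the identity.}
\end{equation}

\begin{lem}\label{model}
Let $\lambda$ be a $\Gam$-invariant probability measure on $FM$. Then there are an isometric action of $\Gam$ on a complete separable metric space $Y$ and an equivariant Borel injection $\Phi$ from an invariant conull Borel subset of $FM$ into $Y$.
\end{lem}

\begin{proof}
Let $\mathcal H$ be the $L^2$ space of the Riemannian volume that $M$ inherits from $\R^q$. Although $\Gam$ need not preserve this volume, it acts unitarily on $\mathcal H$ by
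\[
T_\gam\varphi=|\Jac\gam^{-1}|^{1/2}\,\varphi\circ\gam^{-1}.
\]
Fix a continuous function $\beta$ on $\R^d$ with $\|\beta\|_2=1$, whose support is a union of $d$ disjoint closed balls with distinct radii, centered at the standard basis vectors. A linear automorphism preserving this support preserves volume, so it preserves each ball and fixes its center. Thus $\beta\ne|\det A|^{1/2}\beta\circ A$ for every $A\in\GL_d(\R)$ other than $I$.

For a $C^1$ chart $\kappa$ centered at a point $x$, and for $\eps>0$, put
\[
b_\eps(\kappa)=\eps^{-d/2}\,|\Jac\kappa|^{1/2}\,\beta(\kappa/\eps),
\]
extended by zero outside the domain of $\kappa$. Then $\|b_\eps(\kappa)\|\le1$, with equality for small $\eps$, and $T_\gam b_\eps(\kappa)=b_\eps(\kappa\circ\gam^{-1})$. Let $\kappa'$ be another chart, centered at $x'$. If $x\ne x'$, then $b_\eps(\kappa)$ and $b_\eps(\kappa')$ have disjoint supports for small $\eps$. If $x=x'$ and $A=D_0(\kappa'\circ\kappa^{-1})$, then the change of variable $v=\kappa(y)/\eps$ gives
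\[
\lim_{\eps\to0}\|b_\eps(\kappa)-b_\eps(\kappa')\|=\big\|\beta-|\det A|^{1/2}\beta\circ A\big\|_2 .
\]
Set $\xi_\eps(u)=b_\eps(\kappa_u|_{U_x})$ for a frame $u$ at $x$. These observations and \eqref{tangent} show that
\[
\lim_{\eps\to0}\|T_\gam\xi_\eps(u)-\xi_\eps(\gam u)\|=0,
\qquad
\lim_{\eps\to0}\|\xi_\eps(u)-\xi_\eps(u')\|>0\quad\text{if }u\neq u'.
\]

By dominated convergence, the vectors $\xi_\eps\in L^2(FM,\lambda;\mathcal H)$ are almost invariant under the diagonal action of $\Gam$. Property (T) yields a sequence $\eps_j\to0$ and equivariant Borel maps $\Phi_j:FM\to\mathcal H$ such that $\|\Phi_j(u)-\xi_{\eps_j}(u)\|\to0$ for almost every $u$. The map $\Phi=(\Phi_j)_j$ is injective on the set where this convergence holds. We take $Y=\mathcal H^{\mathbb N}$, with the metric $\sum_j2^{-j}\min(1,\|y_j-y_j'\|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lie}]
Let $\lambda$ be the probability measure on $FM$ that projects to $\mu$ and whose conditional measures are the Haar measures on the frames that are orthonormal for the invariant metric. It is $\Gam$-invariant.

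To prove (1), use Lemma~\ref{model} to identify $L^2(FM,\lambda)$ with $L^2(Y,\Phi_*\lambda)$. Bounded Lipschitz functions are dense in this space. The translates of such a function are uniformly bounded and uniformly Lipschitz, and $\Phi_*\lambda$ is tight, so they form a precompact subset of $L^2$ by the Arzel\`a--Ascoli theorem. Hence $L^2(FM,\lambda)$ is a sum of finite dimensional representations. It contains $L^2(M,\mu)$. A vector field $V$ defines the function $u\mapsto u^{-1}V(x)$, where $x$ is the base point of $u$, and this embeds the $L^2$ vector fields isometrically and equivariantly in $L^2(FM,\lambda)^d$. Part (1) follows.

\medskip

Now suppose that $\mu$ is ergodic, and replace $\lambda$ by an ergodic component that projects to $\mu$. Apply Lemma~\ref{model} to this measure, and let $y$ be a point in the support $Y_0$ of $\Phi_*\lambda$. The distance to $\Gam y$ is a continuous invariant function, so by ergodicity it vanishes on $Y_0$. The balls of a given radius about the points of $\Gam y$ all have the same positive measure, so $\Gam y$ is totally bounded. Thus $Y_0$ is compact. The closure $K$ of the image of $\Gam$ in the isometry group of $Y_0$ is a compact metrizable group, which acts transitively on $Y_0$ and preserves $\Phi_*\lambda$.

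Putting $u(k)=\Phi^{-1}(ky)$, we obtain a measurable map $u:K\to FM$ that carries Haar measure to $\lambda$ and satisfies $u(\gam k)=\gam u(k)$. Let $x(k)\in M$ be the base point of $u(k)$. We will show that the map $x$ factors through a Lie quotient of $K$.

For $h\in K$, define the displacement function
\[
D_h(k)=\kappa_{u(k)}\big(x(kh)\big)=u(k)^+\big(x(kh)-x(k)\big)\in\R^d ,
\]
and let $r(h)$ be the least median of $|D_h|$ with respect to Haar measure. Since $|D_h(k)|\le\diam(M)\,\|u(k)^+\|$, the function $r$ is bounded on $K$. Let $L$ be the set of $h$ such that $x(kh)=x(k)$ for almost every $k$. Then $r$ vanishes on $L$. The set $\{k:x(kh)=x(k)\}$ is invariant under the left action of $\Gam$ on $K$, which is ergodic. So for $h\notin L$ we have $x(kh)\ne x(k)$ almost everywhere.

\medskip\noindent
\emph{Claim. If $h_i\to1$ and $h_i\notin L$, then $r(h_i)>0$ for large $i$, and $r(h_i^2)/r(h_i)\to2$.}

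\medskip

It suffices to show that every such sequence has a subsequence with these properties. Translation is continuous in measure, so we may assume that $u(kh_i)\to u(k)$ for almost every $k$. Write $D_i=D_{h_i}$. For almost every $k$, the point $x(kh_i)$ lies in $U_{x(k)}\smallsetminus\{x(k)\}$ for large $i$. Hence $D_i(k)$ is eventually nonzero, and it tends to $0$. In particular, $r(h_i)>0$ for large $i$.

Fix $\gam\in\Gam$. For almost every $k$ and all large $i$, equivariance gives
\[
D_i(\gam k)=\big(\kappa_{\gam u(k)}\circ\gam\circ\kappa_{u(k)}^{-1}\big)\big(D_i(k)\big).
\]
By \eqref{tangent}, it follows that $|D_i(\gam k)-D_i(k)|/|D_i(k)|\to0$ almost everywhere. Define $\theta_i=D_i/|D_i|$ and $a_i=\log|D_i|$, setting both equal to zero where $D_i$ vanishes. We have shown that
\[
\theta_i(\gam k)-\theta_i(k)\to0\quad\text{and}\quad a_i(\gam k)-a_i(k)\to0
\]
almost everywhere, for every $\gam\in\Gam$.

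The invariant vectors in $L^2(K)$ are the constants. By Property (T), there are therefore vectors $v_i\in\R^d$ with $\theta_i-v_i\to0$ in $L^2$, and necessarily $|v_i|\to1$. Applying the same reasoning to the functions $\exp(\sqrt{-1}\,ta_i)$, we find that
\[
\Big|\int_K\exp\big(\sqrt{-1}\,ta_i(k)\big)\,dk\Big|^2\to1\qquad\text{for every }t\in\R.
\]
The left side is the characteristic function of the random variable $a_i(k)-a_i(k')$ on $K\times K$. By L\'evy's continuity theorem, this variable tends to $0$ in measure. Thus $a_i-\log r(h_i)\to0$ in measure, and so
\begin{equation}\label{constant}
D_i/r(h_i)-v_i\to0\quad\text{in measure.}
\end{equation}

Now consider the identity
\[
D_{h_i^2}(k)=D_i(k)+D_i(kh_i)+\big(u(k)^+-u(kh_i)^+\big)\big(x(kh_i^2)-x(kh_i)\big).
\]
Right translation preserves Haar measure, so \eqref{constant} also holds for the function $k\mapsto D_i(kh_i)$. In the last term, the first factor tends to $0$ almost everywhere. The second factor, divided by $r(h_i)$, has the same distribution as $(x(kh_i)-x(k))/r(h_i)$, which is bounded in probability by \eqref{compare} and \eqref{constant}. Hence $D_{h_i^2}/r(h_i)-2v_i\to0$ in measure. Taking medians of the norms proves the claim.

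\medskip

By the claim, there is a neighborhood $W$ of the identity in $K$ such that
\[
r(h^2)\ge\tfrac32\,r(h)>0\qquad\text{for all }h\in W\smallsetminus L.
\]
The Peter--Weyl theorem provides a closed normal subgroup $N\subset W$ for which $K/N$ is a Lie group. If $h\in N\smallsetminus L$, then $r(h^2)>0$, so $h^2\in N\smallsetminus L$ as well. By induction $r(h^{2^n})\ge(3/2)^nr(h)$ for all $n$, which contradicts the boundedness of $r$. Therefore $N\subset L$. By Fubini's theorem, $x$ agrees almost everywhere with a map defined on $K/N$, and this proves (2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the main results}\label{sec:proofs}
%%%%%%%%%%%%%%%%%%%%

We first define the invariant in Theorem~\ref{length}. Let $f$ be a $C^1$ diffeomorphism of $M$ that preserves $\mu$, and consider the following two sets.
\begin{itemize}
\item $\mathcal L(f)$ is the set of real numbers $t$ such that $t$ is a Lyapunov exponent of $f$ on a set of positive measure.
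\item $Z(f)$ is the set of $z\in\C^\times$ for which there is a measurable section $s$ of the bundle $\C\oplus T_\C M$, not almost everywhere zero, with $f_*s=zs$ almost everywhere. Here $T_\C M$ is the complexified tangent bundle.
\end{itemize}
If $\mathcal L(f)$ has a positive element, let $\ell_\mu(f)$ be the infimum of its positive elements. Otherwise, let $\ell_\mu(f)$ be the infimum of the positive elements of $E(Z(f))$, with the convention that $\inf\emptyset=\infty$. Both sets, and hence $\ell_\mu(f)$, are unchanged when $f$ is conjugated by a $\mu$-preserving $C^1$ diffeomorphism.

\begin{proof}[Proof of Theorem~\ref{length}]
If the action has finite image, then $\gam$ acts with finite order. Its exponents vanish and $Z(\gam)$ consists of roots of unity, so $\ell_\mu(\gam)=\infty$. Assume from now on that the image is infinite.

Apply Proposition~\ref{exponents} to the $\Gam$-ergodic components of $\mu$. At almost every point, the set of exponents of $\gam$ either is $\{0\}$ or has step $\ell(\gam)$. If the second possibility occurs on a set of positive measure, then $\ell_\mu(\gam)=\ell(\gam)$, and we are done.

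Otherwise $\mathcal L(\gam)=\{0\}$, and almost every ergodic component carries an invariant measurable metric. By von Neumann's selection theorem, these metrics can be chosen to depend measurably on the component (see \cite{FMW}). Thus $\Gam$ preserves a measurable metric defined $\mu$-almost everywhere. By Theorem~\ref{lie}(1), the $L^2$ functions and the $L^2$ vector fields decompose into finite dimensional representations. List all of the summands as $\rho_1,\rho_2,\ldots$

We claim that $Z(\gam)$ is the union of the spectra of the matrices $\rho_j(\gam)$. One inclusion is immediate. For the other, suppose that $\gam_*s=zs$, and let $|s|$ be the pointwise norm given by the invariant metric. The distribution of $\log|s|$ on $\{s\ne0\}$ is a nonzero finite measure on $\R$ that is invariant under translation by $\log|z|$, so $|z|=1$. Then $s/|s|$, extended by zero, is an $L^2$ eigenvector with eigenvalue $z$. It has a nonzero projection to some summand, which proves the claim.

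If some $\rho_j$ has infinite image, then Proposition~\ref{galois} shows that $E(Z(\gam))$ has step $\ell(\gam)$, and again $\ell_\mu(\gam)=\ell(\gam)$. We finish by showing that the $\rho_j$ cannot all have finite image.

\medskip

Suppose that they do. Choosing bases of the summands, we obtain functions $\varphi_1,\varphi_2,\ldots$ and vector fields $V_1,V_2,\ldots$ that span dense subspaces, each of them fixed by a finite index subgroup of $\Gam$. There is an invariant conull Borel set $M_0$ on which these invariance relations hold pointwise, the $\varphi_j$ separate points, and the $V_j$ span every complexified tangent space.

Choose an ergodic component $\nu$ of $\mu$ that is carried by $M_0$ and has an invariant measurable metric. Let $x:K\to M$ be the map that Theorem~\ref{lie}(2) provides for $\nu$. Each function $\varphi_j\circ x$ is invariant under a finite index subgroup of $\Gam$, and hence under its closure in $K$. This closure has finite index, so it contains the identity component of $K$. Thus each $\varphi_j\circ x$ is almost everywhere constant on each component of $K$, and so is $x$. Since $K$ has finitely many components, $\nu$ has an atom $x_0\in M_0$, and the orbit of $x_0$ is finite.

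Some finite index subgroup $\Gam'<\Gam$ fixes $x_0$, together with finitely many of the $V_j$ whose values at $x_0$ span the complexified tangent space. Let $P\subset M$ be the set of points that $\Gam'$ fixes with trivial derivative. It is closed, and it contains $x_0$. Thurston's stability theorem \cite{Thu} states that a nontrivial finitely generated group of germs of $C^1$ diffeomorphisms at a fixed point, all with trivial derivative there, has a nonzero homomorphism to $\R$. The group $\Gam'$ is finitely generated and has Property (T), so it acts trivially near every point of $P$. Hence $P$ is open, and $P=M$. The action of $\Gam$ then has finite image, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Lam=\Gam_1*_{\gam_1=\gam_2}\Gam_2$ be the group of Proposition~\ref{group}, and suppose that it acts on a manifold preserving a probability measure $\mu$. The elements $\gam_1$ and $\gam_2$ act by the same diffeomorphism $f$. Applying Theorem~\ref{length} to both factors, we find that
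\[
\ell_\mu(f)\in\{\ell(\gam_1),\infty\}\cap\{\ell(\gam_2),\infty\}=\{\infty\}.
\]
By the same theorem, $\Gam_1$ and $\Gam_2$ have finite images $F_1$ and $F_2$. The action is therefore not faithful, and it factors through the virtually free group $F_1*_{\langle f\rangle}F_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If a nontrivial element $\gam\in\Gam$ acts as the identity, then $\ell_\mu(\gam)=\infty$, so the action has finite image.

For $n\ge1$, the group $\Lam_n$ of \cite{CST} contains $\Gam$, and two elements of $\Gam$ with different translation lengths are conjugate in $\Lam_n$. The group $\Lam_0$ is an amalgam of two copies of $\Gam$ that identifies two pairs of elements with different ratios of lengths. In particular, it identifies two elements with different lengths. In each case, a measure-preserving action assigns the same value of $\ell_\mu$ to the two elements. As in the previous proof, this value is $\infty$, so $\Gam$ acts through a finite group.
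\end{proof}

\end{document}
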